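\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\UH}{\mathbf{H}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\ol}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

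\begin{document}

\title[The CLE volume measure is a Hausdorff measure]{The conformally covariant volume measure on conformal loop ensembles is a Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact Hausdorff gauge of the $\CLE_\kappa$ carpet/gasket for every $\kappa\in(8/3,8)$. It is $r^d(\log\log(1/r))^{(2-d)/2}$, where $d$ is the dimension. The resulting Hausdorff measure is a deterministic multiple of the conformally covariant volume measure of Miller and Schoug. We also show that the probability that the volume exceeds $t$ is $\exp(-\Theta(t^{2/(2-d)}))$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{conformal loop ensemble} $\CLE_\kappa$, $\kappa\in(8/3,8)$, is a conformally invariant random family $\Gamma$ of non-crossing loops in a simply connected domain $D\subsetneq\C$ \cite{She,SW}. We work with the non-nested ensemble. A loop \emph{surrounds} the points off its trace about which it has non-zero winding number. The points of $D$ that no loop surrounds form a relatively closed set $\Upsilon$, known as the \emph{carpet} for $\kappa\le4$ and the \emph{gasket} for $\kappa>4$. By \cite{SSW,NW,MSuW}, its Hausdorff dimension is
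\begin{equation}
d=2-\alpha,\qquad \alpha=\frac{(8-\kappa)(3\kappa-8)}{32\kappa}.
\end{equation}
Miller and Schoug singled out a notion of volume on $\Upsilon$ through the following axioms.

\begin{defin}\label{def}
A \emph{$\CLE_\kappa$ volume measure} assigns to the ensemble $\Gamma$ in each domain $D$ a measure $\Xi$ on $\Upsilon$, measurable with respect to $\Gamma$, subject to three conditions.
\begin{enumerate}[(i)]
\item If $\varphi$ is conformal on $D$, the measure assigned to $\varphi(\Gamma)$ is a.s.\ the pushforward of $|\varphi'|^d\,\Xi$ under $\varphi$.
\item Let $U\subseteq D$ be open and simply connected. Delete from $U$ the loops meeting $D\setminus U$ and the points they surround. Let $V$ be a component of what remains, and $\Gamma_V$ the loops in $\ol V$. Given $\Gamma\setminus\Gamma_V$ and $\Xi|_{D\setminus V}$, the pair $(\Gamma_V,\Xi|_V)$ is a $\CLE_\kappa$ in $V$ with its assigned measure.
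\item Compact subsets of $D$ have finite expected mass.
\end{enumerate}
\end{defin}

Their main result \cite[Theorem~1.2]{MS} is that there is an a.s.\ non-zero volume measure $\Xi$, and that every volume measure is a deterministic multiple of it. Their construction goes through Liouville quantum gravity. We show that $\Xi$ is a Hausdorff measure. Let $h$ be continuous and increasing, with $h(0)=0$ and
\begin{equation}\label{eq:gauge}
h(r)=r^d\big(\log\log(1/r)\big)^{\alpha/2}\quad\text{for small } r>0,
\end{equation}
and let $\CH^h(A)=\lim_{\delta\to0}\inf\{\sum_i h(\diam A_i):A\subseteq\bigcup_iA_i,\ \diam A_i\le\delta\}$.

\begin{thm}\label{thm:main}
For each $\kappa\in(8/3,8)$ there is a constant $c_\kappa\in(0,\infty)$ such that, for a $\CLE_\kappa$ in any simply connected domain $D\subsetneq\C$, almost surely
\[
\CH^h(\Upsilon\cap A)=c_\kappa\,\Xi(A)\quad\text{for all Borel sets } A\subseteq D.
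\]
In particular, in the unit disk $\D$ we a.s.\ have $0<\CH^h(\Upsilon)<\infty$.
\end{thm}

\begin{rmk}
It follows that the ordinary $d$-dimensional Hausdorff measure of $\Upsilon$ is zero. For $\kappa=6$, which describes critical percolation clusters, the gauge is $r^{91/48}(\log\log(1/r))^{5/96}$.
\end{rmk}

The power of the iterated logarithm comes from the upper tail of $\Xi$, which we find up to constants in the exponent.

\begin{thm}\label{thm:tail}
Let $\kappa\in(8/3,8)$ and $D=\D$, and let $B\subseteq\D$ be open and non-empty. There are $c,C\in(0,\infty)$, depending on $\kappa$ and $B$, such that
\[
\exp(-Ct^{2/\alpha})\le\p[\Xi(B)\ge t]\le C\exp(-ct^{2/\alpha})\quad\text{for all } t\ge1.
\]
Consequently $\E[\Xi(B)^n]^{1/n}\asymp n^{\alpha/2}$ for $n\ge1$.
\end{thm}

Two difficulties arise. Exploring a CLE leaves arbitrarily rough domains, in which we need Euclidean estimates with uniform constants. We obtain these from a Dirichlet energy bound, Lemma~\ref{lem:energy}. We also need an $n$-point estimate whose constant is only exponential in $n$, including for $\kappa>4$, where there is no loop-soup to provide independence. This is Proposition~\ref{prop:npoint}.

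\subsection*{Related work}
The closest result on CLE is due to Miller and Yuan \cite{MY}. For all $\kappa\in(8/3,8)$ they identify $\Xi$ with the Minkowski content and with limits of several covering numbers; see also \cite{AHL} for $\kappa=4$. They prove that the mass of a compact set has all moments, and that small disks of radius $r$ centered on $\Upsilon$ have mass $r^{d+o(1)}$. Their covers use sets of a single size, and so do not see the correction in \eqref{eq:gauge}. Theorem~\ref{thm:tail} sharpens their moment bound to the exact order of growth. For lattice percolation, tails of this type were obtained by Kiss \cite{Kiss}.

For the $\SLE_\kappa$ curve, Rezaei \cite{Rez} showed that the Hausdorff measure in the critical dimension vanishes. A recent preprint of OpenAI \cite{OAI} shows that the exact gauge is \eqref{eq:gauge} with $d=1+\kappa/8$ and $\alpha=2-d$, and Zhan \cite{Zhan} identifies that Hausdorff measure with the natural parameterization. Theorem~\ref{thm:main} is the CLE counterpart of these two results. Gauges of the same form appeared earlier for random recursive fractals \cite{GMW}.

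We use no theorem from the papers just listed, but we borrow several ideas. Deriving a gauge from upper tails and a cover by unusually heavy disks is a classical scheme \cite{RT,Tay}, applied to SLE in \cite{Rez,OAI}. The paper \cite{OAI} also creates large mass at scale $\delta$ by $\delta^{-2}$ local steps, and for $\kappa>4$ combines separated windows with a swallowing estimate. Crossing bounds that are uniform over domains go back to \cite{KS}. Cutting an SLE path at its passages between marked points is the method of \cite{LW,RZ}. Our final step, which uses the regular variation of $h$ to identify the measure, follows \cite{Zhan}.

\subsection*{Outline}
Section~\ref{sec:prel} states the known facts that we use. Section~\ref{sec:cross} proves the uniform crossing estimates. Theorem~\ref{thm:tail} is proved in Section~\ref{sec:tail} and Theorem~\ref{thm:main} in Section~\ref{sec:haus}.

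\section{Preliminaries}\label{sec:prel}

Unless stated otherwise, $\Gamma$ is a $\CLE_\kappa$ in $\D$. Constants $c,C>0$ may change from line to line, and depend only on $\kappa$ and on their subscripts. We write $r_V(z)$ for the conformal radius, so that $\dist(z,\partial V)\le r_V(z)\le4\dist(z,\partial V)$. Note that
\begin{equation}\label{eq:alpha}
0<\alpha\le1-\sqrt3/2<1/3\qquad\text{and}\qquad\alpha<1-\kappa/8.
\end{equation}

\subsection{Conformal loop ensembles and the volume measure}
Only finitely many loops exceed any given diameter \cite{SW,IG4}. The points of a loop that lie in the open domain are dense in that loop. A fixed $z\in D$ is a.s.\ surrounded. If $V$ is its component in $D\setminus\Upsilon$, we put $T^z=\log(r_D(z)/r_V(z))$. The law of $T^z$ does not depend on $(D,z)$, and its density, computed in \cite{SSW}, gives
\begin{equation}\label{eq:ssw}
\lim_{t\to\infty}e^{\alpha t}\,\p[T^z\ge t]\in(0,\infty).
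\end{equation}
In particular,
\begin{equation}\label{eq:onepoint}
\p[\dist(z,\Upsilon)\le\epsilon]\le C\Big(\frac{\epsilon}{r_D(z)}\Big)^{\alpha},\qquad
\liminf_{\epsilon\to0}\frac{\p[\dist(z,\Upsilon)\le\epsilon]}{\epsilon^{\alpha}}\ge \frac{c}{r_D(z)^{\alpha}}.
\end{equation}

By \cite[Lemmas~5.1 and~5.4]{MS}, the measure $\Xi$ gives no mass to any loop, and it can be normalized so that $\E[\Xi(dz)]=r_D(z)^{-\alpha}dz$. We use this normalization.

Let $A\subseteq\D$ be relatively closed, with $A\cup\partial\D$ connected. Let $\F_A$ be generated by the loops meeting $A$. Let $U_A$ be the open set left in $\D\setminus A$ after deleting these loops and the points they surround. By Definition~\ref{def}(ii), given $\F_A$ the components of $U_A$ carry independent ensembles with their volume measures. If $A$ has zero area, it follows that
\begin{equation}\label{eq:cond}
\E[\Xi(B)\mid\F_A]=\int_{B\cap U_A}r_{U_A}(z)^{-\alpha}\,dz,
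\end{equation}
where the conformal radius is that of the component containing $z$.

\subsection{Loop-soup construction}\label{sec:soup}
For $\kappa\le4$, the loops of $\Gamma$ are the outer boundaries of the outermost clusters of a Brownian loop-soup \cite{SW}. The soup is a Poisson process, and its restriction to a subdomain is a soup in that subdomain. Almost surely, each cluster has finite subclusters which converge to it, and whose outer boundaries converge to its outer boundary, in the Hausdorff metric \cite[Theorem~4.1]{BCL}.

\subsection{Exploration by $\SLE_\kappa(\kappa-6)$}
We use the following standard facts from \cite{She,SWi,SSW,SW,MSuW}. For the path properties see \cite{RS,IG1,IG4}, and \cite{MSW} when $\kappa\le4$. In the latter range, $\SLE_\kappa(\kappa-6)$ means the symmetric side-swapping process. The state of the process consists of the remaining domain, the tip and the force point, and it has the conformal strong Markov property. We call a state \emph{fresh} if the force point is at the tip.

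\begin{enumerate}
\item[(E1)] The chordal process in $\UH$ from $0$ to $\infty$, with force point $o\in\R$, is an $\SLE_\kappa$ aimed at $o$ until its first fresh time, which is a.s.\ finite. Started fresh, it tends to $\infty$ and hits both half-lines at arbitrarily large times, so its hulls $K_t$ swallow every bounded set. Started fresh, it can also be coupled with a $\CLE_\kappa$ in $\UH$ as follows. At each fresh stopping time, the loops meeting $\UH\setminus K_t$ lie in its closure and are conditionally a $\CLE_\kappa$ there.

\item[(E2)] The radial process $\eta^z$ aimed at $z\in\D$ and started fresh is coupled with $\Gamma$ in the same way. Parameterize it so that the remaining domain $V_t$ has $r_{V_t}(z)=e^{-t}r_\D(z)$. The angle $\theta_t\in[0,2\pi]$ between the tip and the force point is a diffusion started at $0$ and reflected there. It first hits $2\pi$ at time $T^z$, and $V_{T^z}$ is the component of $z$ in $\D\setminus\Upsilon$. We always stop $\eta^z$ at that time. At a stopping time $S<T^z$ with $\theta_S=0$, the loops meeting $V_S$ are conditionally a $\CLE_\kappa$ in $V_S$.

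\item[(E3)] Let $\kappa>4$. The branches $\eta^z$ are continuous curves and form a tree: they agree until their targets are separated, and then evolve conditionally independently. From any state and for any boundary point $y$ other than the tip, $\eta^z$ agrees in law with the chordal process aimed at $y$, until time $T^z$ or until $z$ is separated from $y$. If $y$ is the force point, this chordal process is $\SLE_\kappa$, which also swallows every bounded subset of $\UH$.
\end{enumerate}

Uniformly in the initial angle, we have
\begin{equation}\label{eq:theta}
\p[T^z\ge t]\le Ce^{-\alpha t},\qquad
\p\big[\theta_s\in(0,2\pi)\text{ for all }s\le t\big]\le Ce^{-(1-\kappa/8)t}.
\end{equation}
The first bound follows from \eqref{eq:ssw}, since the diffusion started at $0$ visits every angle by time $T^z$. The second is the one-point estimate for chordal $\SLE_\kappa$ \cite{Bef}.

\section{Crossing estimates in rough domains}\label{sec:cross}

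We first bound the probability that a loop or a branch approaches a point of $\partial\D$. We then transfer these bounds to arbitrary domains through the conformal invariance of the Dirichlet energy.

\subsection{Boundary estimates}
Write $\rad K=\sup_{w\in K}|w|$.

\begin{lem}\label{lem:swallow}
Consider the chordal process in $\UH$ with force point $o$. Let $\sigma$ be the first time that $K_t\supseteq\UH\cap\ol B(0,1)$, and let $\sigma'$ be the first fresh time from $\sigma$ on.
\begin{enumerate}[(a)]
\item If $|o|\le1$, then $\p[\rad K_{\sigma'}>R]\le CR^{-c}$.
\item If $\kappa>4$, then $\p[\rad K_\sigma>R]\le CR^{-c}$ for all $o\in\R\cup\{\infty\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The centered Loewner map $f_t$ satisfies $|f_t(w)-w|\le7\rad K_t$; see \cite[Section~3.4]{Law}. We first find $L$ such that, for every allowed $o$, the radius in question is at most $L$ with probability at least $1/2$.

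In (a), the radius at the first fresh time has the law of $|o|$ times a fixed finite random variable. Applying $f_t$ at that time, and then (E1) and scaling, shows that $\rad K_{\sigma'}$ is tight over $|o|\le1$.

In (b), choose $L_0$ such that $\SLE_\kappa$ swallows $\UH\cap B(0,2)$ before leaving $B(0,L_0)$ with probability at least $1/2$. Until $o$ is swallowed, our process is the image of $\SLE_\kappa$ under $w\mapsto ow/(o+w)$. This map tends to the identity locally uniformly as $|o|\to\infty$. So $L=2L_0$ works when $|o|$ exceeds some $L_1$. The case $|o|\le L_1$ follows from the tightness in (a) by scaling.

Now let $R\ge1$ and stop the process when it leaves $B(0,R)$. The map $f_t$ sends the unswallowed part of $\ol B(0,1)$ into $\ol B(0,8R)$. In (a) it also sends the force point there. By the Markov property and scaling, the radius in question exceeds $(8L+7)R$ with conditional probability at most $1/2$, given that it exceeds $R$. Iterating gives both claims.
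\end{proof}

We call a random set $\CX\subseteq\D\times(0,2]$ \emph{thin} if
\begin{equation}\label{eq:thin}
\p\big[\exists(w,s)\in\CX:\ |w-y|\le r,\ s\ge R\big]\le C(r/R)^c
\end{equation}
for all $y\in\partial\D$ and $0<r<R$.

\begin{lem}\label{lem:thin}
The following sets are thin, with constants depending only on $\kappa$.
\begin{enumerate}[(a)]
\item $\{(w,\diam\CL):\CL\in\Gamma,\ w\in\CL\cap\D\}$.
\item $\{(w,|w-1|):w\in\eta\cap\D\}$, where $\kappa>4$ and $\eta$ is the branch in $\D$ from $1$ to $0$ with any force point.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $R\le2$ and that $r/R$ is small.

(a) Map $\D$ to $\UH$ by $w\mapsto\frac{iR}{8}\frac{y+w}{y-w}$. A loop of diameter at least $R$ meeting $\ol B(y,r)$ is sent to a loop with a point of modulus at most $1/2$ and a point of modulus at least $R/(8r)$. Run the fresh chordal exploration of the image ensemble. If $\rad K_{\sigma'}<R/(8r)$, this loop meets $\UH\setminus K_{\sigma'}$ without lying in its closure, contrary to (E1). Now apply Lemma~\ref{lem:swallow}(a).

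(b) The event is empty if $y=1$. Otherwise a rotation of $w\mapsto(w-1)/(w-y)$ maps $\D$ to $\UH$, sending $1$ to $0$, $y$ to $\infty$, and $0$ to a point of modulus one. By (E3), the image of $\eta$ follows the chordal process until this point is swallowed, and then stays in the closure of the swallowed region. So it lies in $\ol{K_\sigma}$. The event in \eqref{eq:thin} thus forces $\rad K_\sigma\ge R/r$, and Lemma~\ref{lem:swallow}(b) applies.
\end{proof}

\subsection{An energy estimate}
Let $u\colon\D\to\R$ be deterministic and locally Lipschitz, with $\CE=\int_\D|\nabla u|^2<\infty$. For $w\in\D$ and $s\in(0,2]$, let $m(w,s)$ be the mean of $u$ over $\D\cap B(w,s)$. For $M\ge1$ we have two Poincar\'e inequalities.
\begin{enumerate}
\item[(P1)] If $E\subseteq\D\cap B(w,Ms)$ has area at least $s^2/M$, the mean of $u$ over $E$ is within $C_M\sqrt\CE$ of $m(w,s)$.
\item[(P2)] If $u$ is constant on a connected set $\xi\ni w$ with $\diam\xi\ge s/M$, then $|u(w)-m(w,s)|\le C_M\sqrt\CE$.
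\end{enumerate}
The first is the usual inequality on the convex set $\D\cap B(w,Ms)$. For the second, if $\rho<s/(2M)$ then the connected arc $J=\D\cap\partial B(w,\rho)$ meets $\xi$. Hence $|u-u(w)|^2\le2\pi\rho\int_J|\nabla u|^2$ on $J$. Integrate over $J$ and $\rho$, and use (P1).

We call $w\in\D$ \emph{anchored} if $u$ is constant on a connected set $\xi\subseteq\D$ which contains $w$ and whose closure meets $\partial\D$.

\begin{lem}\label{lem:energy}
If $\CX$ is thin, then for every $p\ge1$,
\[
\p\big[\exists(w,s)\in\CX:\ w\text{ is anchored and }|u(w)-m(w,s)|\ge1/3\big]\le C_p\,\CE^p.
\]
\end{lem}

\begin{proof}
We may assume that $\CE$ is small. For a dyadic arc $I\subseteq\partial\D$ of length $|I|$, let $u_I$ be the mean of $u$ over the Whitney box
\[
Q_I=\{\rho\zeta:\ \zeta\in I,\ |I|/(4\pi)\le1-\rho\le|I|/(2\pi)\}.
\]
If $I$ has parent $I'$, put $\beta_I=|u_I-u_{I'}|$. The sets $Q_I\cup Q_{I'}$ have bounded overlap, so the Poincar\'e inequality on them gives $\sum_I\beta_I^2\le C\CE$. Let
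\[
Z_I=1\vee\sup\{s/|I|:\ (w,s)\in\CX,\ \dist(w,I)\le|I|\}.
\]
By \eqref{eq:thin} there is $a>0$ with $\E[Z_I^a]\le C$ for all $I$. Therefore $Y=\sum_I\beta_I^{2p}Z_I^a$ satisfies $\E[Y]\le C_p\CE^p$.

Let $(w,s)\in\CX$, with $w$ anchored by $\xi$. We claim that
\begin{equation}\label{eq:chain}
|u(w)-m(w,s)|\le C\sqrt\CE+C_pY^{1/(2p)}.
\end{equation}
If $\diam\xi\ge s/2$, this follows from (P2). Otherwise take $y\in\ol\xi\cap\partial\D$, and consecutive dyadic arcs $I_0\subset\dots\subset I_k$ containing $y$ with $|I_0|\in[\diam\xi,2\diam\xi)$ and $|I_k|\in[s,2s)$. By (P1) and (P2),
\[
|u(w)-u_{I_0}|+|u_{I_k}-m(w,s)|\le C\sqrt\CE.
\]
For every $j<k$ we have $\dist(w,I_j)\le|I_j|$, so $Z_{I_j}\ge2^{k-j-1}$. It follows that $\beta_{I_j}\le(2^{-a(k-j-1)}Y)^{1/(2p)}$. Summing over $j$ proves \eqref{eq:chain}. The lemma follows from Markov's inequality for $Y$.
\end{proof}

\subsection{Uniform crossing estimates}
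For $x\in\C$ and $0<r<R$, let $\psi_{x,r,R}(w)$ be $\log(|w-x|/r)/\log(R/r)$, truncated to $[0,1]$. Its Dirichlet energy in $\C$ is $2\pi/\log(R/r)$.

\begin{prop}\label{prop:cross}
Let $U\subseteq\D$ be open with simply connected components, each carrying a $\CLE_\kappa$. Suppose that $B(x,r)\not\subseteq U$ and $R>r$. For each $p\ge1$, the probability that one of the loops meets both $U\cap B(x,r)$ and $U\setminus\ol B(x,R)$ is at most $C_p(\log(R/r))^{-p}$.
\end{prop}

\begin{proof}
Fix a component $V$ and a conformal map $\varphi\colon\D\to V$. Put $\psi=\psi_{x,r,R}$ and $u=\psi\circ\varphi$. The energy of $u$ is $\CE_V=\int_V|\nabla\psi|^2$. A crossing loop in $V$ pulls back to a loop $\CL$ with points $w_0,w_1\in\D$ such that $\varphi(w_0)\in B(x,r)$ and $\varphi(w_1)\notin\ol B(x,R)$. Thus $u(w_i)=i$.

Both points are anchored. For $w_0$, follow a segment from $\varphi(w_0)$ toward a point of $B(x,r)\setminus U$ until it leaves $V$. For $w_1$, follow the ray from $\varphi(w_1)$ pointing away from $x$ until it leaves $V$.

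With $s=\diam\CL$, (P1) gives $|m(w_0,s)-m(w_1,s)|\le C\sqrt{\CE_V}$. If $\CE_V$ is small, then $|u(w_i)-m(w_i,s)|\ge1/3$ for some $i$. By Lemmas~\ref{lem:thin}(a) and~\ref{lem:energy}, a crossing in $V$ has probability at most $C_p\CE_V^p$. This bound is trivial when $\CE_V$ is not small. Finally, $\sum_V\CE_V^p\le(2\pi/\log(R/r))^p$.
\end{proof}

\begin{prop}\label{prop:escape}
Let $\kappa>4$, $B(z,r)\subseteq\D$ and $k\ge2$. Let $\tau$ be the time at which $\eta^z$ hits $\ol B(z,re^{-k})$. Given the exploration up to $\tau$, on $\{\tau<T^z\}$, the probability that $\eta^z$ later leaves $B(z,r)$ is at most $Ck^{-2}$.
\end{prop}

\begin{proof}
Let $\varphi\colon\D\to V_\tau$ send $0$ to $z$ and $1$ to the tip, and let $u=\psi_{z,re^{-k},r/2}\circ\varphi$. Then $\CE\le4\pi/k$, and we may assume that $k$ is large.

The point $\eta^z(\tau)$ is visited for the first time at $\tau$. It is therefore not a cut point of $\partial\D\cup\eta^z[0,\tau]$, and it corresponds to a single prime end of $V_\tau$. So the radius from $z$ to this point pulls back to a path from $0$ to $1$, on which $u=0$. For any $w\in\D$, apply (P2) at a point of this path at distance $|w-1|/2$ from $1$, and then (P1). This gives $|m(w,|w-1|)|\le C\sqrt\CE\le1/2$.

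If $\eta^z$ leaves $B(z,r)$ after $\tau$, it spends an interval of time outside $B(z,r/2)$. Its capacity grows during this interval, so the pulled back branch visits a point $w$ of the open disk with $u(w)=1$. This point is anchored by an outward ray, as before. Lemmas~\ref{lem:thin}(b) and~\ref{lem:energy} with $p=2$ finish the proof.
\end{proof}

We also need to know that a large loop is less likely than $\Upsilon$ to come near a given point.

\begin{lem}\label{lem:overshoot}
For $t\ge1$, the probability that some loop of $\Gamma$ meets both $B(0,e^{-t})$ and $\D\setminus B(0,1/2)$ is at most $Ce^{-\alpha t}t^{-5}$.
\end{lem}

\begin{proof}
We may take $t$ large. Put $M=5/(1-\kappa/8-\alpha)$, which is positive by \eqref{eq:alpha}, and $t'=t-M\log t$. Run $\eta^0$. For $s\le t-2$ we have $V_s\supseteq B(0,e^{-t})$. No loop meets $V_{T^0}$, so our event implies $T^0>t-2$.

Let $S$ be the first time from $t'$ on at which $\theta\in\{0,2\pi\}$. By \eqref{eq:theta},
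\[
\p[T^0>t',\ S>t-2]\le Ce^{-\alpha t'}e^{-(1-\kappa/8)(t-t')}=Ce^{-\alpha t}t^{-5}.
\]
If $S\le t-2<T^0$, then $\theta_S=0$ and the loop in question belongs to the $\CLE_\kappa$ in $V_S$. Moreover $B(0,2e^{-t'})\not\subseteq V_S$. By Proposition~\ref{prop:cross} with $R=1/4$, this case has probability at most $C_pe^{-\alpha t'}t^{-p}$. Take $p=\alpha M+5$.
\end{proof}

\section{Tails of the $\CLE$ volume measure}\label{sec:tail}

\subsection{The multi-point estimate}

\begin{prop}\label{prop:npoint}
Let $B_i=B(z_i,r_i)$, $1\le i\le n$, be disjoint disks in $B(z,s)\subseteq\D$, and let $H=\{\dist(z,\Upsilon)\le s\}$. For all $\epsilon>0$,
\[
\p\big[H,\ \dist(z_i,\Upsilon)\le\epsilon\text{ for all }i\big]\le C^n\Big(\frac{s}{1-|z|}\Big)^{\alpha}\prod_{i=1}^n\Big(\frac\epsilon{r_i}\Big)^{\alpha}.
\]
\end{prop}

In the proof we discard the indices with $\epsilon\ge e^{-2}r_i$, since their factors are bounded below. For the same reason, we ignore $H$ if $s>(1-|z|)/2$.

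\begin{proof}[Proof for $\kappa\le4$]
Let $\Upsilon_i$ be the carpet of the soup restricted to $B_i$. These carpets are independent, and $\Upsilon\cap B_i\subseteq\Upsilon_i$. By \eqref{eq:onepoint}, it suffices to show that $H$ is independent of the Brownian loops contained in $B(z,s)$.

Say that a finite family of Brownian loops \emph{encloses} $\ol B(z,s)$ if this disk is disjoint from the closure of the unbounded component of the complement of their union. If such a family exists, then $H$ fails. Conversely, if $H$ fails, the disk lies inside the outer boundary $\CL$ of a cluster. Enlarge the disk to a connected compact set inside $\CL$ whose interior meets the cluster. By Section~\ref{sec:soup}, some finite subcluster meets this set and has outer boundary disjoint from it. That subcluster encloses the disk.

Deleting the loops contained in $B(z,s)$ from an enclosing family does not change the unbounded component. Hence $H$ is a.s.\ determined by the other Brownian loops.
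\end{proof}

\begin{proof}[Proof for $\kappa>4$]
The event $H$ requires $\eta^z$ to hit $\ol B(z,s)$. By \eqref{eq:theta}, this has probability at most $C(s/(1-|z|))^\alpha$. Until that hit, all the $\eta^{z_i}$ agree with $\eta^z$. We condition on this initial piece, unless $H$ is being ignored.

\emph{Step 1: trials.} Let $\tau_{i,k}$ be the time at which $\eta^{z_i}$ hits $\ol B(z_i,r_ie^{-k})$. Let $m_i\ge2$ be the largest integer with $r_ie^{-m_i}>\epsilon$. If $\dist(z_i,\Upsilon)\le\epsilon$, then $\tau_{i,m_i}<T^{z_i}$. In that case let $\Lambda_i$ be the set of $k\in\{2,\dots,m_i-1\}$ for which $\eta^{z_i}$ leaves $B_i$ between $\tau_{i,k}$ and $\tau_{i,k+1}$.

Fix possible values of $\Lambda_1,\dots,\Lambda_n$. Split $\{2,\dots,m_i\}$ into blocks by cutting after each element of $\Lambda_i$. To a block $\{a,\dots,b\}$ we attach a \emph{trial}, which starts at $\tau_{i,a}$.
\begin{itemize}
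\item If $b<m_i$, the trial ends at the first of $\tau_{i,b+1}$, $T^{z_i}$ and the next exit from $B_i$. It succeeds if it ends by an exit after $\tau_{i,b}$.
\item If $b=m_i$, the trial ends at the first of $\tau_{i,b}$, $T^{z_i}$ and the next exit from $B_i$. It succeeds if it ends at $\tau_{i,b}$.
\end{itemize}
If our event occurs with the prescribed sets $\Lambda_i$, every trial succeeds.

By Koebe's theorem, $\tau_{i,b}-\tau_{i,a}\ge b-a-\log4$. So by \eqref{eq:theta} and Proposition~\ref{prop:escape}, the conditional probability of success, given the state at the start of the trial, is at most
\begin{equation}\label{eq:trial}
Ce^{-\alpha(b-a)}b^{-2}\quad\text{if }b<m_i,\qquad Ce^{-\alpha(b-a)}\quad\text{if }b=m_i.
\end{equation}

\emph{Step 2: the bounds multiply.} We reveal the tree in the following order. Take the least $i$ with a trial left. Extend $\eta^{z_i}$ until it reaches the start of the next trial of some $j$ whose branch still agrees with it, where $j=i$ is allowed. Then extend $\eta^{z_j}$ until that trial ends, and repeat. We halt if a trial fails, or if a branch ends before one of its trials has started.

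During a trial of $j$, the revealed curve stays in $\ol{B_j}$. This set is disjoint from every other $B_l$, so no trial of another index starts in the meantime. Also, a successful trial of $j$ ends before the next trial of $j$ starts. Thus no part of a trial is revealed before its turn. By (E3), the bounds \eqref{eq:trial} hold conditionally on everything revealed earlier.

Divide the indicator of success of each trial by its bound in \eqref{eq:trial}. The running product of these ratios, set to zero upon halting, is a non-negative supermartingale. Hence the probability that all trials succeed is at most the product of their bounds. In particular, we do not have to sum over the order in which the trials occur.

\emph{Step 3: summation.} The index $i$ has $|\Lambda_i|+1$ blocks, and their values of $b-a$ add up to $m_i-2-|\Lambda_i|$. Summing over $\Lambda_i$, its total contribution is at most
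\[
Ce^{-\alpha m_i}\sum_{\Lambda_i}\prod_{k\in\Lambda_i}\frac{C}{k^2}\le Ce^{-\alpha m_i}\prod_{k\ge2}\Big(1+\frac C{k^2}\Big)\le C\Big(\frac\epsilon{r_i}\Big)^\alpha.\qedhere
\]
\end{proof}

\subsection{Moments}

\begin{prop}\label{prop:moments}
If $B(z,s)\subseteq\D$ and $n\ge1$ is an integer, then
\[
\E[\Xi(B(z,s))^n]\le\Big(\frac s{1-|z|}\Big)^\alpha\big(Cs^dn^{\alpha/2}\big)^n.
\]
\end{prop}

\begin{proof}
By monotone convergence, it suffices to prove this bound for $\Xi(B)$, where $B=B(z,s')$ and $s'<s$. Put $\nu_\epsilon=\epsilon^{-\alpha}\int_B\one_{\dist(w,\Upsilon)\le\epsilon}\,dw$. Let $A_k$ be the part in $\D$ of the grid lines of $2^{-k}\Z^2$. Apply \eqref{eq:onepoint} in the components of $U_{A_k}$. Together with Fatou's lemma and \eqref{eq:cond}, this gives
\[
\liminf_{\epsilon\to0}\E[\nu_\epsilon\mid\F_{A_k}]\ge c\,\E[\Xi(B)\mid\F_{A_k}].
\]
The $\F_{A_k}$ increase to $\sigma(\Gamma)$, so the right side tends a.s.\ to $c\,\Xi(B)$. Jensen's inequality and Fatou's lemma now give $\E[\Xi(B)^n]\le C^n\liminf_{\epsilon\to0}\E[\nu_\epsilon^n]$.

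For distinct $z_1,\dots,z_n\in B(z,s)$, put
\[
\rho_i^-=\min_{j<i}|z_i-z_j|,\qquad\rho_i^+=\min_{j>i}|z_i-z_j|,\qquad\rho_i^0=s-|z_i-z|,
\]
with $\min\emptyset=\infty$. Let $r_i=\frac12\min(\rho_i^-,\rho_i^+,\rho_i^0)$. If $\epsilon<s-s'$, then $\nu_\epsilon>0$ implies $H$. So Proposition~\ref{prop:npoint} gives
\[
\E[\nu_\epsilon^n]\le C^n\Big(\frac s{1-|z|}\Big)^\alpha\int_{B(z,s)^n}\prod_ir_i^{-\alpha}\,dz_1\cdots dz_n.
\]

By scaling, it remains to show that $\E\prod_ir_i^{-\alpha}\le(Cn^{\alpha/2})^n$ when $B(z,s)=\D$ and the $z_i$ are independent and uniform. Let $\delta=n^{-1/2}$ and $g(x)=\max(1,\delta/x)^\alpha$. Then
\[
r_i^{-\alpha}\le(2/\delta)^\alpha g(\rho_i^-)g(\rho_i^+)g(\rho_i^0),
\]
and
\[
\E[g(\rho_i^-)^3\mid z_1,\dots,z_{i-1}]\le1+\frac n\pi\int_{|w|<\delta}(\delta/|w|)^{3\alpha}\,dw\le C.
\]
Hence $\E\prod_ig(\rho_i^-)^3\le C^n$. The same holds for $\rho_i^+$ by symmetry, and for $\rho_i^0$ by independence and $3\alpha<1$. H\"older's inequality completes the proof.
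\end{proof}

\subsection{The lower tail bound}

\begin{prop}\label{prop:lower}
Let $B\subseteq\D$ be open and non-empty. For $t\ge1$,
\[
\p\big[\Xi(B)\ge t,\text{ and every loop has diameter at most }1/4\big]\ge\exp(-C_Bt^{2/\alpha}).
\]
\end{prop}

\begin{proof}
Let $\delta\le1/8$ be small, and let $A$ be the part in $\D$ of the grid lines of $\delta\Z^2$. Fix $M$ such that the bound in Proposition~\ref{prop:cross}, with $p=1$ and $R/r=M/8$, is at most $1/2$. Traverse the chords of $A$ one at a time, each from one end, in segments of length at most $\delta/M$. This uses $N\le C\delta^{-2}$ segments. Let $A_j$ be the union of the first $j$.

Segment $j+1$ starts at a point $x\in A_j\cup\partial\D$, so $x\notin U_{A_j}$. It lies in $B(x,2\delta/M)$. Given $\F_{A_j}$, Proposition~\ref{prop:cross} shows that with probability at least $1/2$, all the new loops meeting this segment lie in $\ol B(x,\delta/4)$. The event $E\in\F_A$ that this happens at every step has probability at least $2^{-N}$.

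On $E$, every loop has diameter at most $2\delta$. For each grid square in $B$, the component of $U_A$ containing its center $v$ lies in the square and contains $B(v,\delta/4)$. By conformal covariance and Koebe's distortion theorem, the mass of this component is at least $c\delta^dY_v$. Here the $Y_v$ are, given $\F_A$, independent copies of $\Xi(B(0,1/2))$, which has positive mean.

For small $\delta$ there are at least $c_B\delta^{-2}$ such squares. By the law of large numbers, $\Xi(B)\ge c_B\delta^{-\alpha}$ with conditional probability at least $1/2$. Take $\delta$ to be a small multiple of $t^{-1/\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The lower bound is contained in Proposition~\ref{prop:lower}. Proposition~\ref{prop:moments} with $B(z,s)=\D$ gives $\p[\Xi(\D)\ge t]\le(Cn^{\alpha/2}/t)^n$. For large $t$, take $n=\lfloor(t/(eC))^{2/\alpha}\rfloor$ to get the upper bound. The upper moment bound is also Proposition~\ref{prop:moments}. The lower one follows from the lower tail bound at $t=n^{\alpha/2}$.
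\end{proof}

\section{Identification with the Hausdorff measure}\label{sec:haus}

We show that $c\,\Xi(\D)\le\CH^h(\Upsilon)\le C\,\Xi(\D)$ almost surely, and then appeal to the uniqueness of the volume measure.

\subsection{Positivity}

\begin{prop}\label{prop:pos}
Almost surely, $\CH^h(\Upsilon)\ge c\,\Xi(\D)$.
\end{prop}

\begin{proof}
Fix a compact set $K\subseteq\D$. Call a half-open dyadic square $Q$ of side $2^{-k}$ \emph{heavy} if it meets $K$ and $\Xi(Q)>Mh(2^{-k})$. Let $k$ be large and $n=\lceil\log k\rceil$, so that $h(2^{-k})\ge c2^{-kd}n^{\alpha/2}$. By Proposition~\ref{prop:moments},
\[
\E\Big[\sum_{Q\text{ heavy}}\Xi(Q)\Big]\le\sum_{Q\cap K\ne\emptyset}\frac{\E[\Xi(Q)^{n+1}]}{(Mh(2^{-k}))^n}\le C_K\,2^{k(2-\alpha-d)}(C/M)^n.
\]
Since $\alpha+d=2$, the choice $M=e^2C$ makes this summable in $k$. So a.s., $\Xi$-almost every point lies in only finitely many heavy squares.

Let $E_m$ be the set of points of $K\cap\Upsilon$ lying in no heavy square of side at most $2^{-m}$. A set $F$ of diameter at most $2^{-k}$ meets at most four dyadic squares of side $2^{-k}$. If $k\ge m$, it follows that $\Xi(F\cap E_m)\le4Mh(2^{-k})$. Thus $\Xi(F\cap E_m)\le Ch(\diam F)$ for all closed $F$ of small diameter, and so $\CH^h(E_m)\ge c\,\Xi(E_m)$. The constant does not depend on $m$ or $K$. Let $m\to\infty$ and then $K\uparrow\D$.
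\end{proof}

\subsection{Finiteness}
We first show that a point close to $\Upsilon$ is very likely to be the center of a disk of unusually large mass.

\begin{lem}\label{lem:dense}
There is $c_1>0$ with the following property. For each compact $K\subseteq\D$ there is a function $\varrho$ with $\varrho(\epsilon)\to0$ as $\epsilon\to0$ such that, for all small $\epsilon$ and all $z\in K$,
\[
\p\big[\dist(z,\Upsilon)\le\epsilon,\ \Xi(B(z,s))<c_1h(s)\text{ for all }s\in[\epsilon,\varrho(\epsilon)]\big]\le\frac{C_K\,\epsilon^\alpha}{\log(1/\epsilon)}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: one round.} Let $A=\D\setminus B(0,1/2)$ and $F=\{0\in U_A\}$. On $F$, let $V$ be the component of $0$ in $U_A$. Off $F$, the origin is a.s.\ surrounded by a loop meeting $A$, and we let $V$ be its component in $\D\setminus\Upsilon$. Put $X=-\log r_V(0)\ge0$.

On $F$ we have $X\ge\log2$, and $T^0$ is the sum of $X$ and an independent copy of $T^0$. So \eqref{eq:ssw} and Fatou's lemma give
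\begin{equation}\label{eq:mean}
\E[e^{\alpha X}\one_F]\le1.
\end{equation}
Every point of $\partial V\cap B(0,1/2)$ lies on a loop meeting $A$, and $\dist(0,\partial V)\le e^{-X}$. By Lemma~\ref{lem:overshoot}, $\p[X\ge x]\le Ce^{-\alpha x}x^{-5}$, and therefore
\begin{equation}\label{eq:jump}
\E[e^{\alpha X}\one_{X\ge x}]\le Cx^{-4}\quad\text{for }x\ge1.
\end{equation}

Set $b=\min_Kr_\D$, $t=\log(b/(4\epsilon))$ and $N=\lfloor\sqrt t/2\rfloor$. Let $B_*=\{1/2<|w|<3/4\}$ and
\[
G=F\cap\{\Xi(B_*)\ge c_0(\log t)^{\alpha/2}\}.
\]
The event $F$ holds if all loops have diameter at most $1/4$. By Proposition~\ref{prop:lower}, we can therefore fix $c_0>0$ so that $\p[G]\ge t^{-1/4}$ for large $t$. Then \eqref{eq:mean} gives
\begin{equation}\label{eq:fail}
\E[e^{\alpha X}\one_{F\setminus G}]\le1-t^{-1/4}.
\end{equation}

\emph{Step 2: iteration.} Put $D_0=\D$. Given $D_{j-1}\ni z$, let $\varphi_j\colon\D\to D_{j-1}$ be conformal with $\varphi_j(0)=z$ and $\varphi_j'(0)>0$. Round $j$ applies Step~1 to $\varphi_j^{-1}(\Gamma_{D_{j-1}})$. It produces $X_j,F_j,G_j$ and a domain whose image under $\varphi_j$ we call $D_j$. We continue only if $F_j$ occurs.

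The set $B_*$ is disjoint from $V$ on $F$. So by Definition~\ref{def}, each round that is played is an independent copy of Step~1, given the variables $X_i,F_i,G_i$ of the earlier rounds. Put $S_j=X_1+\dots+X_j$. Given these variables up to round $j$, the probability that $T^z\ge t$ is at most $Ce^{-\alpha(t-S_j)}$. On $F_j$ this follows from \eqref{eq:ssw}, and off $F_j$ it holds because $T^z=S_j$.

By \eqref{eq:mean} and \eqref{eq:jump},
\[
\p\big[T^z\ge t,\text{ some round }j\le2N\text{ has }X_j\ge\sqrt t\,\big]\le CNt^{-2}e^{-\alpha t}.
\]
By \eqref{eq:mean} and \eqref{eq:fail},
\[
\p\Big[\{T^z\ge t\}\cap\bigcap_{j\le2N}F_j\cap\bigcap_{N<j\le2N}G_j^c\Big]\le C(1-t^{-1/4})^Ne^{-\alpha t}.
\]
Both bounds are at most $C_K\epsilon^\alpha/\log(1/\epsilon)$.

\emph{Step 3: the disk.} Suppose that $\dist(z,\Upsilon)\le\epsilon$, so that $T^z\ge t$, and that neither of these two events occurs. Then $F_1,\dots,F_{2N}$ all occur, since stopping at round $j\le2N$ would give $T^z=S_j<2N\sqrt t\le t$. Hence $G_j$ occurs for some $N<j\le2N$.

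The conformal radius $\rho=r_{D_{j-1}}(z)=r_\D(z)e^{-S_{j-1}}$ lies in $[4\epsilon,2^{-N}]$. By the growth and distortion theorems, $\varphi_j(B_*)\subseteq B(z,12\rho)$ and $|\varphi_j'|\ge c\rho$ on $B_*$. With $s=12\rho$ we obtain
\[
\Xi(B(z,s))\ge cs^d(\log t)^{\alpha/2}\ge c_1h(s),
\]
because $\log\log(1/s)\le2\log t$ for small $\epsilon$. So we may take $\varrho(\epsilon)=12\cdot2^{-N}$.
\end{proof}

\begin{prop}\label{prop:fin}
Almost surely, $\CH^h(\Upsilon)\le C\,\Xi(\D)$.
\end{prop}

\begin{proof}
Fix a compact set $K\subseteq\D$, and apply Lemma~\ref{lem:dense} to a compact neighborhood of $K$. Consider the points $z\in\epsilon\Z^2$ with $\dist(z,K\cap\Upsilon)\le\epsilon$. The disks $B(z,\epsilon)$ cover $K\cap\Upsilon$. Call $z$ \emph{good} if $\Xi(B(z,s_z))\ge c_1h(s_z)$ for some $s_z\in[\epsilon,\varrho(\epsilon)]$, and \emph{bad} otherwise.

By the Vitali covering lemma, the disks $B(z,s_z)$ with $z$ good have a disjoint subfamily whose threefold enlargements cover them all. Summing over this subfamily,
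\[
\sum h(6s_z)\le C\sum\Xi(B(z,s_z))\le C\,\Xi(\D).
\]
For bad $z$ we use $B(z,\epsilon)$ itself. The expected total cost of these disks is at most
\[
C_K\,\epsilon^{-2}\,\frac{\epsilon^\alpha}{\log(1/\epsilon)}\,h(2\epsilon)\le C_K\frac{(\log\log(1/\epsilon))^{\alpha/2}}{\log(1/\epsilon)}.
\]
So this cost tends to zero a.s.\ along a deterministic sequence $\epsilon\to0$. The mesh of the cover also tends to zero. Hence $\CH^h(K\cap\Upsilon)\le C\,\Xi(\D)$, with $C$ independent of $K$. Let $K\uparrow\D$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each domain $D$, put $\Xi^*=\CH^h(\Upsilon\cap\cdot)$. This is a measurable function of $\Gamma$, because the Hausdorff measure of a compact set can be computed from finite covers by finite unions of rational disks. We check the three conditions of Definition~\ref{def}.

For (i), note that $h(\lambda r)/h(r)\to\lambda^d$ as $r\to0$, for each $\lambda>0$. A map that multiplies distances by factors in $[\lambda_1,\lambda_2]$ therefore multiplies $\CH^h$ by a factor in $[\lambda_1^d,\lambda_2^d]$. Partitioning a Borel set $E\subseteq D$ into small pieces gives
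\[
\CH^h(\varphi(E))=\int_E|\varphi'|^d\,d\CH^h
\]
for every conformal map $\varphi$ on $D$.

For (ii), $\Upsilon\cap V$ is the carpet or gasket of $\Gamma_V$, while $\Upsilon\setminus V$ is determined by $\Gamma\setminus\Gamma_V$. So (ii) follows from the restriction property of $\Gamma$.

For (iii), Proposition~\ref{prop:fin} gives $\E[\Xi^*(\D)]\le C\,\E[\Xi(\D)]<\infty$. By (i), this gives finite expected mass on compact subsets of any $D$.

Thus $\Xi^*$ is a $\CLE_\kappa$ volume measure. By \cite[Theorem~1.2]{MS}, there is a constant $c_\kappa\ge0$, the same for all $D$, such that $\Xi^*=c_\kappa\Xi$ a.s. Proposition~\ref{prop:pos} shows that $c_\kappa>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} T.~Alcalde L\'opez, L.~Heeney, and M.~Lis. The Ising magnetisation field and the Gaussian free field. arXiv:2602.05886, 2026.

\bibitem{Bef} V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.}, 36:1421--1452, 2008.

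\bibitem{BCL} T.~van de Brug, F.~Camia, and M.~Lis. Random walk loop soups and conformal loop ensembles. \emph{Probab. Theory Related Fields}, 166, 2016. arXiv:1407.4295.

\bibitem{GMW} S.~Graf, R.~D. Mauldin, and S.~C. Williams. The exact Hausdorff dimension in random recursive constructions. \emph{Mem. Amer. Math. Soc.}, 71(381), 1988.

\bibitem{KS} A.~Kemppainen and S.~Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.}, 45:698--779, 2017.

\bibitem{Kiss} D.~Kiss. Large deviation bounds for the volume of the largest cluster in 2D critical percolation. \emph{Electron. Commun. Probab.}, 19, 2014.

\bibitem{Law} G.~F. Lawler. \emph{Conformally invariant processes in the plane}. American Mathematical Society, 2005.

\bibitem{LW} G.~F. Lawler and B.~M. Werness. Multi-point Green's functions for SLE and an estimate of Beffara. \emph{Ann. Probab.}, 41:1513--1555, 2013.

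\bibitem{MS} J.~Miller and L.~Schoug. Existence and uniqueness of the conformally covariant volume measure on conformal loop ensembles. arXiv:2201.01748, 2022.

\bibitem{IG1} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields}, 164:553--705, 2016.

\bibitem{IG4} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields}, 169:729--869, 2017.

\bibitem{MSW} J.~Miller, S.~Sheffield, and W.~Werner. CLE percolations. \emph{Forum Math. Pi}, 5:e4, 2017.

\bibitem{MSuW} J.~Miller, N.~Sun, and D.~B. Wilson. The Hausdorff dimension of the CLE gasket. \emph{Ann. Probab.}, 42:1644--1665, 2014.

\bibitem{MY} J.~Miller and Y.~Yuan. Minkowski content construction of the CLE gasket measure. arXiv:2604.13845, 2026.

\bibitem{NW} \c{S}.~Nacu and W.~Werner. Random soups, carpets and fractal dimensions. \emph{J. Lond. Math. Soc.}, 83:789--809, 2011.

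\bibitem{OAI} OpenAI. An explicit exact Hausdorff gauge for SLE. Preprint, September 26, 2026, \texttt{github.com/openai/math}.

\bibitem{Rez} M.~A. Rezaei. Hausdorff measure of SLE curves. \emph{Stochastic Process. Appl.}, 128, 2018.

\bibitem{RZ} M.~A. Rezaei and D.~Zhan. Higher moments of the natural parameterization for SLE curves. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53, 2017.

\bibitem{RT} C.~A. Rogers and S.~J. Taylor. Functions continuous and singular with respect to a Hausdorff measure. \emph{Mathematika}, 8:1--31, 1961.

\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.}, 161:883--924, 2005.

\bibitem{SSW} O.~Schramm, S.~Sheffield, and D.~B. Wilson. Conformal radii for conformal loop ensembles. \emph{Comm. Math. Phys.}, 288:43--53, 2009.

\bibitem{SWi} O.~Schramm and D.~B. Wilson. SLE coordinate changes. \emph{New York J. Math.}, 11:659--669, 2005.

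\bibitem{She} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.}, 147:79--129, 2009.

\bibitem{SW} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.}, 176:1827--1917, 2012.

\bibitem{Tay} S.~J. Taylor. The exact Hausdorff measure of the sample path for planar Brownian motion. \emph{Proc. Cambridge Philos. Soc.}, 60:253--258, 1964.

\bibitem{Zhan} D.~Zhan. An exact Hausdorff measure as natural length for SLE. arXiv:2610.15066, 2026.

\end{thebibliography}

\end{document}
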